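\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dD}{\partial\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Torus Fibrations of Calabi-Yau Hypersurfaces\\ by Radial Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zharkov's theorem that a Calabi-Yau hypersurface in an
$N$-dimensional smooth toric Fano variety fibers over $S^{N-1}$ with generic
fiber $T^{N-1}$. Once the small monomials in the equation are cut off, the
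fibration is the radial projection of a suitable moment map. It is a smooth map,
all its fibers are explicit, and no triangulation is needed. We also recover the
description of the monodromy as a translation by a section.
\end{abstract}

\section{Introduction}

The proposal of Strominger, Yau and Zaslow [SYZ] explains mirror symmetry as a
duality of special Lagrangian torus fibrations. Its topological part already
asks for a torus fibration of a Calabi-Yau manifold. Zharkov [Z, Corollary 3.6]
proved that an anticanonical hypersurface in the toric variety of a nonsingular
reflexive $N$-dimensional polytope $\Delta$ fibers over $S^{N-1}$ with generic
fiber $T^{N-1}$, if it is close to the large complex structure limit and far
from the walls of the secondary fan. We prove this for every nonsingular
anticanonical hypersurface (Corollary \ref{main}), with a smooth fibration map
and singular fibers of the kind found in [Z]. Apart from basic toric geometry,
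including the symplectic quotient construction, we use only Ehresmann's theorem.

Several other constructions are known, most of them with further aims. Ruan [R1]
obtains piecewise smooth Lagrangian fibrations from a singular gradient flow,
analyzed in [R2]. Gross [G] builds a fibered manifold and identifies it with the
quintic by Wall's classification. Haase and Zharkov [HZ] fiber the part of the
hypersurface that lies away from the discriminant. Mikhalkin [M] fibers the
hypersurface over a polyhedral complex homotopy equivalent to a sphere. The
approach through Kato-Nakayama spaces [Ar], [RZ] works up to homeomorphism and
rests on the rounding theorem of [NO].

Our starting point is an idea that is sketched, and then set aside, in the
introduction to [Z]: the moment image of the hypersurface has a hole around the
origin, and the fibers should lie over intervals joining the hole to $\dD$. The
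cubic curve
$$Cz_1z_2z_3=z_1^3+z_2^3+z_3^3,\qquad C\gg0,$$
shows how we use it. The curve lies close to the coordinate triangle. Near the
line $z_3=0$, corners included, we erase the term $z_3^3$, and we do likewise
near the other two lines. Near $z_3=0$ a rotation of $z_3$ now turns the left
side and fixes the right side. So the equation can be solved in two moves. First
go inward along a ray of $\Delta$ until the absolute values agree, then rotate
$z_3$ until the arguments agree. The remaining angle is free and parameterizes
the fiber.

The first move has a unique outcome if the left side grows faster along the ray
than the right side. For the usual moment map, the left side grows like
$r^{k/2}$ at distance $r$ from a face of codimension $k$, which is too slow when
$k\geq3$. We use a moment map built from $|z_j|^{2n}$ instead of $|z_j|^2$,
where $n$ is the number of facets. The growth becomes $r^{k/2n}$, and straight
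rays work at all faces at once. This is the new ingredient. It removes the need
for the triangulation, the barycentric cover, the limit of weighted moment maps
and the curved normal cones of [Z].

The plan of fibering a cut-off hypersurface is Zharkov's. Cutting off monomials
is now called tropical localization [M], [Ab], and our product formula for the
cut-off functions follows Yamamoto [Y]. As in [Ab] and [Zh], we return to the
algebraic hypersurface by a linear homotopy and a derivative estimate. In our
setting this needs only the nondegeneracy condition of Kouchnirenko [K], and it
takes the place of the genericity and rescaling lemmas [Z, 3.3 and 3.4].

Section 2 fixes notation, and Section 3 contains the whole proof. Section 4 is a
supplement, which recovers the results of [Z] on one-parameter families and
their monodromy. As in [Z], the fibers are not claimed to be Lagrangian.

\section{Hypersurfaces in toric varieties}

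Let $\Delta\subset\R^N$ be a nonsingular reflexive polytope with facets
$\Sigma_1,\dots,\Sigma_n$. Thus $\Delta$ is a lattice polytope given by
inequalities
$$\ell_j(p):=1+\la p,u_j\ra\geq0,\qquad u_j\in\Z^N,\quad j=1,\dots,n,$$
and the $u_j$ of the facets through any vertex form a basis of $\Z^N$. The
smooth projective toric variety $X=X_\Delta$ is a quotient $Z/\mathbb G$, where
$Z\subset\C^n$ is the complement of a union of coordinate subspaces and
$\mathbb G\subset(\C^*)^n$ is a subtorus [Cx]. The monomials
$$x^\omega:=\prod_j z_j^{\ell_j(\omega)},\qquad\omega\in\Delta\cap\Z^N,$$
form a basis of holomorphic sections of the anticanonical bundle $L$. The zero
set of $x^0=z_1\cdots z_n$ is the toric boundary $\partial X$, and
$x^\omega/x^0$ is the character $\omega$ of $(\C^*)^N=X\setminus\partial X$. On
the orbit corresponding to a face $\Theta$ we have $x^\omega\neq0$ exactly when
$\omega\in\Theta$. A {\it Calabi-Yau hypersurface} is the zero divisor of a
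nonzero holomorphic section of $L$.

The symplectic quotient construction [Gu, Appendix 1] says the following. For
each $z\in Z$ there is a unique $g\in\mathbb G\cap\R_{>0}^n$ such that
$|g_jz_j|^2=\ell_j(p)$ for some $p\in\Delta$ and all $j$, and this $g$ depends
smoothly on $z$. Apply this to $(z_1^n,\dots,z_n^n)$ and take the $n$-th root of
$g$. We find that each point $x\in X$ has homogeneous coordinates satisfying
$$|z_j|^{2n}=\ell_j(p),\qquad j=1,\dots,n,$$
for a unique $p\in\Delta$. They are unique up to the compact part of
$\mathbb G$, and locally they can be chosen to depend smoothly on $x$. Hence
$\mu(x):=p$ is a smooth map $X\to\Delta$. Evaluating sections at these
coordinates gives a smooth Hermitian metric on $L$, with
\begin{equation}\label{norm}
\|x^\omega\|=\prod_j\ell_j(p)^{\ell_j(\omega)/2n}.
\end{equation}

Let $\T=\R^N/2\pi\Z^N$, let $\T_j\subset\T$ be the circle in the direction
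$u_j$, and let $\T_p$ be the product of the $\T_j$ with $p\in\Sigma_j$. For
$\theta=\sum\phi_ju_j\in\T$ we write $(p,\theta)$ for the point of $X$ with
$z_j=\ell_j(p)^{1/2n}e^{i\phi_j}$. This presents $X$ as $\Delta\times\T$, with
$\theta$ taken modulo $\T_p$ over $p$. On each $(\C^*)^N$-orbit, $p$ and
$\theta\bmod\T_p$ are smooth coordinates. Our fibration will be a restriction of
the smooth map
$$\pi:=\mu/|\mu|:\ X\setminus\mu^{-1}(0)\longrightarrow S^{N-1}.$$
We label points of the round sphere $S^{N-1}$ by the points $b\in\dD$ on the
same rays.

We use Ehresmann's theorem [E] in the following form. If all members of a smooth
family of $C^\infty$ sections of $L$ are transverse to zero, then their zero
sets form a smooth fiber bundle over the parameter space. The holomorphic
sections transverse to zero form a Zariski open, hence connected, subset of
$H^0(X,L)$. So all nonsingular Calabi-Yau hypersurfaces in $X$ are
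diffeomorphic.

\section{Torus fibrations}

Let $B$ be a set of lattice points of $\dD$ containing all the vertices. For
$a\in(\C^*)^B$ put
$$s_\omega:=a_\omega x^\omega,\qquad m:=\max_{\omega\in B}\|s_\omega\|.$$
The function $m$ is continuous and positive on $X$. Fix a smooth function
$\beta:[0,\infty]\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$.
For $0<\delta\leq1/2$ define the cut-off functions
$$\rho_\omega:=\prod_{\nu\in B}
\beta\Big(\frac{\|s_\omega\|}{\delta\|s_\nu\|}\Big),$$
with $\rho_\omega:=0$ where $s_\omega=0$. Then $\rho_\omega=0$ where
$\|s_\omega\|\leq\delta m$, and $\rho_\omega=1$ where
$\|s_\omega\|\geq2\delta m$.

Both $\rho_\omega$ and $c_\omega:=a_\omega\rho_\omega\|x^\omega\|$ are smooth
functions of $p$ on the closed polytope $\Delta$. Indeed, they vanish near the
facets not containing $\omega$. Away from these facets $\|x^\omega\|$ is smooth
and positive by (\ref{norm}), and the $\nu$-th factor of $\rho_\omega$ is smooth
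where $x^\nu\neq0$ and equals $1$ near the zeros of $x^\nu$. In particular,
$\rho_\omega$ is smooth on $X$.

For $C>0$ the {\it auxiliary hypersurface} $H\subset X$ is defined by
$$Cx^0=\sum_{\omega\in B}\rho_\omega s_\omega .$$
In terms of $(p,\theta)$ this equation is
\begin{equation}\label{eq}
Ch(p)=G(p,\theta),\qquad h:=(\ell_1\cdots\ell_n)^{1/2n},\quad
G:=\sum_{\omega\in B}c_\omega(p)e^{i\la\omega,\theta\ra}.
\end{equation}
Let $H_b:=H\cap\pi^{-1}(b)$, and let $\Gamma$ be the intersection of $\mu(H)$
with the $(N-2)$-skeleton of $\Delta$.

\begin{prop}\label{fibers}
Fix $a$ and $\delta$. For all large $C$ the set $H$ misses $\mu^{-1}(0)$, and
the following holds for every $j$ and every $b\in\Sigma_j$.

{\rm(a)} Let $b$ be interior to an $l$-dimensional face, and split
$\T/\T_j\simeq T^l\times T^{N-1-l}$ with $T^l=\T/\T_b$. Then $H_b$ is
homeomorphic to this torus with $\{d\}\times T^{N-1-l}$ collapsed to a point for
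each $d\in T^l$ such that $(b,d)\in H$.

{\rm(b)} If $b\notin\Gamma$, then along $H_b$ the set $H$ is a manifold and
$\pi|_H$ is a submersion, and $\theta:H_b\to\T/\T_j\simeq T^{N-1}$ is a
diffeomorphism.
\end{prop}

\begin{proof}
Parameterize the ray by $p=(1-r)b$, $0\leq r\leq1$. Then
$\ell_k(p)=r+(1-r)\ell_k(b)\geq r$ for all $k$, with equality for $k=j$. Hence
$h\geq\sqrt r$. For $0<r\leq(4n)^{-2}$ we also have
$$\partial_rh=\frac h{2n}\sum_k\frac{1-\ell_k(b)}{\ell_k(p)}
\geq\frac h{2n}\Big(\frac1r-2n\Big)\geq\frac1{4n\sqrt r}\geq1,$$
because the $j$-th term of the sum is $1/r$ and every term is at least
$-1/(1-r)\geq-2$.

Choose $0<\eps\leq(4n)^{-2}$ so that $c_\omega=0$ on $\{\ell_k\leq\eps\}$
whenever $\omega\notin\Sigma_k$. Since the $c_\omega$ are smooth on $\Delta$,
one constant $M$ bounds $|G|$ and $|\partial_rG|$ for all $b,r,\theta$. Take
$C>M/\sqrt\eps$. For fixed $b$ and $\theta$, the function $Ch-|G|$ of $r$ is
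nonpositive at $0$, strictly increasing on $[0,\eps]$, and positive on
$[\eps,1]$. So it has exactly one zero $r(\theta)$, and $r(\theta)<\eps$. In
particular $H$ misses $\mu^{-1}(0)$.

(a) For $r\leq\eps$ only exponents $\omega\in\Sigma_j$ occur in $G$. They
satisfy $\la\omega,u_j\ra=-1$, so
\begin{equation}\label{rot}
G(p,\theta+\phi u_j)=e^{-i\phi}G(p,\theta).
\end{equation}
Thus $r(\theta)$ is constant on each coset of $\T_j$. If it is positive, exactly
one $\theta$ in the coset makes $G$ positive and so solves (\ref{eq}). If it is
zero, the whole coset solves (\ref{eq}). Let $E\subset[0,1]\times\T$ be the
compact set of solutions $(r,\theta)$. We have shown that $E\to\T/\T_j$ is onto
and collapses just the $\T_j$-orbits at $r=0$. The surjection $E\to H_b$
collapses just the $\T_b$-orbits at $r=0$. Both are quotient maps, which proves
(a).

(b) The open set $\{z_k\neq0\text{ for all }k\neq j\}$ of $X$ is
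$\C\times(\C^*)^{N-1}$. As coordinates take $y=x^0/x^\Omega$, with $\Omega$ a
vertex of $\Sigma_j$, and a basis $w$ of the $\T_j$-invariant characters. The
circle $\T_j$ rotates $y$, and $\theta\bmod\T_j$ is $\arg w$. Since
$b\notin\Gamma$, the fiber $H_b$ lies in this chart, and by the proof of (a) it
maps bijectively to $\T/\T_j$. It remains to see that
$$\Phi:=(\pi,\arg w)$$
restricts to a local diffeomorphism on $H$ at each point of $H_b$. For this it
suffices that $\ker d\Phi$ is a real plane on which the differential of the
equation of $H$ is invertible.

If $r>0$, the kernel is spanned by $\partial_r$ and $\partial_\phi$. The number
$\partial_r(Ch-G)$ has positive real part, and by (\ref{rot})
$\partial_\phi(Ch-G)=iG=iCh$ is imaginary and nonzero. So the two are
independent over $\R$.

If $r=0$, the equation is $Cy=P$, where
$P=\sum\rho_\omega s_\omega/x^\Omega$. Near our point $P$ and $\Phi$ are smooth
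and invariant under rotation of $y$, so at $y=0$ their differentials vanish on
the $y$-plane. On $\{y=0\}$ the map $\Phi$ is a coordinate system. Hence
$\ker d\Phi$ is the $y$-plane, and there the differential of $Cy-P$ is $C\,dy$.
\end{proof}

We now join $H$ to an algebraic hypersurface by the sections
$$f_{C,\tau}:=Cx^0-\sum_{\omega\in B}(1-\tau+\tau\rho_\omega)s_\omega,
\qquad0\leq\tau\leq1.$$
Their transversality is governed by the section
$v:=\sum_{\omega\in B}s_\omega\otimes\omega$ of $L\otimes\C^N$, which does not
depend on $C$, $\tau$ or $\delta$.

\begin{lemma}\label{smooth}
There is a constant $K>0$, depending only on $B$ and $\beta$, such that every
$f_{C,\tau}$ is transverse to zero on the open set $U:=\{\|v\|>K\delta m\}$.
\end{lemma}

\begin{proof}
An element $\xi$ of the Lie algebra $\C^N$ of $(\C^*)^N$ defines a real vector
field on $X$. For a smooth section $f$ of $L$ put
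$\nabla_\xi f:=x^0\cdot\xi(f/x^0)$ on the open orbit. For a smooth function $g$,
$$\nabla_\xi(gx^\omega)=(\xi g+\la\omega,\xi\ra g)\,x^\omega .$$
Near any point some $x^\omega$ is a frame of $L$. So $\nabla_\xi f$ extends
smoothly to $X$, and at a zero of $f$ it is the ordinary derivative of $f$ along
$\xi$. Since $\nabla_\xi x^0=0$, the constant $C$ drops out:
$$-\nabla_\xi f_{C,\tau}=\la v,\xi\ra+\tau\sum_{\omega\in B}
\big[(\rho_\omega-1)\la\omega,\xi\ra+\xi\rho_\omega\big]s_\omega .$$
The derivative along $\xi$ of the $\nu$-th factor $\beta(q)$ of $\rho_\omega$ is
$q\beta'(q)\operatorname{Re}\la\omega-\nu,\xi\ra$, and $q\beta'(q)$ is bounded.
So each bracket is bounded by $|\xi|$ times a constant depending only on $B$ and
$\beta$. It vanishes where $\|s_\omega\|>2\delta m$. Therefore the sum has norm
at most $K\delta m|\xi|$ for a suitable $K$.

At a given point, regard $v$ as a vector in $\C^N$ by means of a unit frame of
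$L$. For $\xi$ in the complex line spanned by $\bar v$ we have
$\|\la v,\xi\ra\|=\|v\|\,|\xi|$. At a point of $U$ the real linear map
$\xi\mapsto\nabla_\xi f_{C,\tau}$ is thus injective on this line, and so maps it
onto the fiber of $L$.
\end{proof}

\begin{thm}\label{diffeo}
Choose $a$ generic, then $\delta$ small enough, then $C$ large enough. Then $H$
is a smooth submanifold of $X$, diffeomorphic to every nonsingular Calabi-Yau
hypersurface in $X$.
\end{thm}

\begin{proof}
The vertices of a proper $l$-dimensional face span a vector space of dimension
$l+1$, because the affine span of the face misses the origin. At each point of
the corresponding $l$-dimensional complex orbit, $v=0$ therefore imposes $l+1$
independent linear conditions on $a$. The $a$ for which $v$ has a zero on this
orbit lie in a subvariety of dimension at most $|B|-1$. So for generic $a$ the
section $v$ has no zero on $\partial X$.

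By compactness $U\supset\partial X$ for small $\delta$. On the compact set
$X\setminus U$ the norm $\|x^0\|$ then has a positive lower bound, so for large
$C$ all zeros of all $f_{C,\tau}$, $0\leq\tau\leq1$, lie in $U$. By Lemma
\ref{smooth} and Ehresmann's theorem, $H=\{f_{C,1}=0\}$ is a smooth submanifold
diffeomorphic to the nonsingular Calabi-Yau hypersurface $\{f_{C,0}=0\}$, and
hence to every other one.
\end{proof}

The map $\pi|_H$ is proper, and by Proposition \ref{fibers} it is a submersion
over the complement of $\Gamma$. So it is a fiber bundle there, and we have
proved the main result.

\begin{cor}\label{main}
Every nonsingular Calabi-Yau hypersurface in $X_\Delta$ admits a smooth map onto
$S^{N-1}$ which is a smooth $T^{N-1}$-bundle over a dense open set. The
complement $\Gamma$ of this set lies in the $(N-2)$-skeleton of $\dD$, and the
fibers over $\Gamma$ are the collapsed tori of Proposition {\rm\ref{fibers}(a)}.
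\end{cor}

\begin{remark}
The hypersurfaces in [Z, Corollary 3.6] are nonsingular. This is standard
[GKZ, Ch.~10], and Lemma \ref{deep} below proves it again. So Corollary
\ref{main} contains that result. The descriptions of the fibers and of $\Gamma$
correspond to [Z, Proposition 3.2] and the discussion after it.
\end{remark}

\section{Monodromy}

A triangulation is needed only to follow a given family around the large complex
structure point. Let $A=B\cup\{0\}$, and let $\mathcal T$ be a coherent
triangulation of $\Delta$ with vertices in $A$. We assume that it is {\it
central}, meaning that $0$ is a vertex of each maximal simplex. Its open
secondary cone consists of the $\lambda\in\R^A$ with the following property: the
subsets of $A$ on which the functions $\lambda+(\text{linear})$ attain their
maximum are exactly the vertex sets of the simplices of $\mathcal T$.

Put $a_0=1$ and $s_0=x^0$. We call $a$ {\it deep} if
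$\lambda_a:=(\log|a_\omega|)_{\omega\in A}$ lies in this cone far from its
boundary. This is the hypothesis of [Z] on the hypersurface
$x^0=\sum_Ba_\omega x^\omega$, which is $\{f_{1,0}=0\}$.

\begin{lemma}\label{deep}
There is a $\delta$ such that for all sufficiently deep $a$:

{\rm(a)} at each point of $V:=\{\|x^0\|\leq|B|m\}$, the $\omega\in B$ with
$\|s_\omega\|\geq\delta m/2$ are linearly independent;

{\rm(b)} $f_{C,\tau}$ is transverse to zero for all $C\geq1$ and
$0\leq\tau\leq1$.
\end{lemma}

\begin{proof}
Choose $c>0$ so that $|\sum_S\zeta_\omega\omega|\geq c\max_S|\zeta_\omega|$ for
all linearly independent $S\subset B$ and all $\zeta\in\C^S$. Fix $\delta$ with
$c-\delta\sum_B|\omega|>K\delta$.

Let $S\subset B$ be linearly dependent. Since $\mathcal T$ is central, $S$ is
not contained in the vertex set of a simplex. Write the barycenter of $S$ as a
convex combination $\sum\alpha_\nu\nu$ of the vertices of a simplex of
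$\mathcal T$. The linear form
$$\kappa(\lambda):=\sum\alpha_\nu\lambda(\nu)
-\frac1{|S|}\sum_{\omega\in S}\lambda(\omega)$$
is positive on the open secondary cone, so $\kappa(\lambda_a)$ is large for deep
$a$. By (\ref{norm}), on $V$ we get
$$\prod_{\omega\in S}\|s_\omega\|^{1/|S|}
=e^{-\kappa(\lambda_a)}\prod_\nu\|s_\nu\|^{\alpha_\nu}
\leq e^{-\kappa(\lambda_a)}|B|m<\delta m/2.$$
There are finitely many $S$, so this proves (a).

By (a) we have $\|v\|\geq(c-\delta\sum_B|\omega|)m>K\delta m$ on $V$. For
$C\geq1$ all zeros of $f_{C,\tau}$ lie in $V$, so (b) follows from Lemma
\ref{smooth}.
\end{proof}

Fix this $\delta$ and an integral $\lambda$ in the open secondary cone,
normalized by $\lambda(0)=0$. For $a_\omega=t^{\lambda(\omega)}$ let
$F_t=\{f_{1,0}=0\}$ be the Calabi-Yau hypersurface and $H_t=\{f_{C,1}=0\}$ the
auxiliary one. The next statement corresponds to [Z, Theorems 3.5 and 4.2]. The
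positive real section and the twist by the torus action are taken from there.

\begin{thm}
Choose $R$ large enough and then $C$ large enough.

{\rm(a)} The families $\{F_t\}$ and $\{H_{Rt/|t|}\}$ are isomorphic smooth
bundles over $\{|t|\geq R\}$, and Proposition {\rm\ref{fibers}} applies to all
$H_t$ with $|t|=R$.

{\rm(b)} The positive real points of $H_R$ form a smooth section $\sigma_0$ of
$\pi$, disjoint from $\partial X$. The monodromy around $|t|=R$ is represented
by a diffeomorphism $\Psi$ of $H_R$ preserving each fiber of $\pi$. On each
smooth fiber $H_b\simeq\T/\T_j$ it is the translation taking $\sigma_0(b)$ to
the value of the section $\Psi\circ\sigma_0$ at $b$.
\end{thm}

\begin{proof}
By Lemma \ref{deep}(b), the zero sets of the $f_{C,\tau}$ form a bundle over
$\{(t,C,\tau):|t|\geq R,\ C\geq1,\ 0\leq\tau\leq1\}$. The two families are its
pull-backs by the homotopic maps $t\mapsto(t,1,0)$ and $t\mapsto(Rt/|t|,C,1)$.
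The constants $\eps$ and $M$ in the proof of Proposition \ref{fibers} can be
chosen independently of $\arg t$. This proves (a).

For $t=R$ we have $G(p,0)>0$. So each ray carries exactly one solution of
(\ref{eq}) with $\theta=0$. It has $r>0$, and it depends smoothly on $b$ because
$\partial_r(Ch-G)>0$ there. This is $\sigma_0$.

For $|t|=R$, let $W_\omega\subset\dD$ be the closed set where
$\|s_\omega\|\geq\delta m/2$. Before choosing $C$, decrease $\eps$ so that
$c_\omega((1-r)b)=0$ whenever $r\leq\eps$ and $b\notin W_\omega$. This is
possible because $\|s_\omega\|/m$ is uniformly continuous on $\Delta$. Since
$\partial X\subset V$, Lemma \ref{deep}(a) shows that for each $b$ the equations
$$\la\omega,\eta\ra=\lambda(\omega)\quad\text{for all $\omega$ with }
b\in W_\omega$$
have a solution $\eta\in\R^N$. The same $\eta$ serves all nearby $b$, since the
$W_\omega$ are closed. A partition of unity gives a smooth solution
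$\eta:S^{N-1}\to\R^N$. By (\ref{eq}), the diffeomorphisms
$$\Psi_\gamma(p,\theta):=\big(p,\ \theta-\gamma\,\eta(p/|p|)\big),
\qquad0\leq\gamma\leq2\pi,$$
of $X\setminus\mu^{-1}(0)$ carry $H_R$ onto $H_{Re^{i\gamma}}$, and they
preserve $\pi$. Hence $\Psi:=\Psi_{2\pi}$ represents the monodromy. In
$H_b\simeq\T/\T_j$ the point $\sigma_0(b)$ is the origin, and $\Psi$ is the
translation by $-2\pi\eta(b)$.
\end{proof}

\end{document}
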